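\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\Ex}{\operatorname{Ex}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{conjecture}{Conjecture}[section]

\title{Subcritical graph classes with prescribed forbidden minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos and Wagner constructed addable minor-closed classes that are subcritical and contain all planar graphs. We show that such a class can be made to exclude any prescribed non-planar graph $H$. The class of all $H$-minor-free graphs is itself subcritical for $H=K_{3,4}$, and for all but finitely many $3$-connected graphs $H$ of crossing number one.
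\end{abstract}

\section{Introduction}

A class of graphs is subcritical when the singularity of the generating function of its blocks lies too far out to affect the count of its connected members; the precise definition is given in the next section. Such classes behave like trees. They have asymptotically $cn^{-5/2}\gamma^n n!$ members with $n$ vertices \cite{DFKKR}, and their random connected members converge to the continuum random tree \cite{PSW}. Series-parallel graphs are subcritical, while planar graphs are not \cite{GN}. Noy proposed that planarity is the dividing line.

\begin{conjecture}[\cite{Noy}]
For addable minor-closed classes of labelled graphs, being subcritical is equivalent to having a planar forbidden minor.
\end{conjecture}

Here the \emph{forbidden minors} of a minor-closed class are the minor-minimal graphs outside it, and the class is \emph{addable} if all of them are $2$-connected. We write $\Ex(H)$ for the class of graphs with no $H$ minor.

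Georgakopoulos and Wagner \cite{GW} showed that a subcritical class need not have a planar forbidden minor. Their examples $\G_k$, $k\geq4$, consist of the graphs whose blocks are planar or become forests after the deletion of at most $k$ vertices. They also showed that every proper minor-closed class lies in a subcritical one. These extensions are large: $\G_4$ contains $K_6$, and its growth constant is at least $16e>43$, against $27.2269$ for planar graphs.

The aim of this paper is to control the forbidden minors of the extension. We prove that for \emph{every} non-planar graph $H$ some subcritical addable minor-closed class lies between the planar graphs and $\Ex(H)$. This range of $H$ is clearly best possible. For $H=K_{3,3}$ the class has growth constant below $27.23$, although $\Ex(K_{3,3})$ itself is not subcritical \cite{GGNW}. The result is a special case of an interpolation theorem for arbitrary minor-closed classes.

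One would most like to take the whole of $\Ex(H)$. We show that this is possible for $H=K_{3,4}$, and for all but finitely many $3$-connected graphs $H$ of crossing number one. We have not been able to decide whether $\Ex(H)$ is subcritical for all but finitely many $2$-connected graphs $H$. Finally, in Section~\ref{sec:non} we show that every proper minor-closed class also lies in an addable one that is not subcritical.

Apart from \cite{GW}, the closest earlier work is that of Gim\'enez, Noy and Ru\'e \cite{GNR}. They determine the asymptotic regime of a class from the singular expansion of its $3$-connected members, and show how the choice of these members can change the regime. No such expansion will be assumed here. Kang, Salvy and Wdowinski \cite{KSW} make planar graphs tree-like in another way, by weighting the blocks. All graphs in this paper are finite, simple and labelled.

\section{Subcriticality}

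We count $K_2$ as $2$-connected, and assume that addable classes contain it. For a class $\G$, let $B(z)=B_\G(z)$ be the exponential generating function of its $2$-connected members, and let $\eta=\eta_\G$ be its radius of convergence. If $\G$ is a proper minor-closed class, then $\eta>0$ \cite{NSTW}. Series with non-negative coefficients may take the value $\infty$, and $\preceq$ compares them coefficientwise.

A graph belongs to an addable minor-closed class if and only if its blocks do. Conversely, if $\M$ is minor-closed and contains $K_2$, then the class $\langle\M\rangle$ of graphs whose blocks lie in $\M$ is addable and minor-closed, and it has the same $2$-connected members as $\M$.

The series $C^\bullet$ of rooted connected graphs in an addable minor-closed class $\G$ satisfies $C^\bullet(z)=z\exp(B'(C^\bullet(z)))$. If $\rho$ is its radius of convergence, then $\G$ is called \emph{subcritical} when $C^\bullet(\rho)<\eta$. It is well known (see \cite[Theorem 9]{KSW}) that $C^\bullet(\rho)$ is the solution of $tB''(t)=1$ in $(0,\eta)$ if there is one, and equals $\eta$ otherwise. Hence
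\begin{equation}\label{eq:crit}
\G\text{ is subcritical}\quad\Longleftrightarrow\quad \eta B''(\eta)>1 .
\end{equation}
Our first result is the interpolation theorem.

\begin{theorem}\label{thm:main}
Let $\N$ be a minor-closed class whose forbidden minors are all $3$-connected. Let $\M\subseteq\N$ be a minor-closed class that misses some $2$-connected member of $\N$. Then there is a subcritical addable minor-closed class $\G$ with $\M\subseteq\G\subseteq\N$, all but finitely many of whose $2$-connected members lie in $\M$.
\end{theorem}

Taking for $\N$ the class of all graphs gives the general extension theorem of \cite{GW}, now with only finitely many new blocks. For planar graphs we obtain the following.

\begin{corollary}\label{cor:planar}
For every non-planar graph $H$ there is a subcritical addable minor-closed class of $H$-minor-free graphs that contains all planar graphs.
\end{corollary}

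A graph is \emph{singly crossing} if it is a minor of a graph that can be drawn in the plane with at most one crossing. Our second result is:

\begin{theorem}\label{thm:single}
There is an absolute constant $h_0$ such that $B_\G''(\eta_\G)=\infty$, and hence $\G$ is subcritical, in each of the following cases:
\begin{enumerate}
\item[(a)] $\G=\Ex(K_{3,4})$;
\item[(b)] $\G$ is minor-closed and contains $K_{h_0}$, its forbidden minors are all $3$-connected, and one of them is singly crossing.
\end{enumerate}
In particular, $\Ex(H)$ is subcritical for every $3$-connected singly crossing graph $H$ with more than $h_0$ vertices.
\end{theorem}

Theorem~\ref{thm:main} follows from \eqref{eq:crit} once we know that $\eta_\N<\eta_\M$. For Theorem~\ref{thm:single} we assume that $B''(\eta)$ is finite and bound $B'''$ by cutting a graph between three marked vertices. This is modelled on the tree-graph inequality of Aizenman and Newman \cite{AN}, and it shows that $B$ converges beyond $\eta$ unless large planar parts are too heavy. In case (a) they are not, because a planar part can carry one non-planar defect but not two. In case (b) they are outweighed by graphs glued together along edges.

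\section{Proofs}

We begin with an exact criterion for interpolation.

\begin{prop}\label{prop:inter}
Let $\M$ be a proper minor-closed class, and let $\N\supseteq\M$ be addable and minor-closed. A subcritical addable minor-closed class $\G$ with $\M\subseteq\G\subseteq\N$ exists if and only if $\eta_\M B_\N''(\eta_\M)>1$. In that case $\G$ can be chosen with only finitely many $2$-connected members outside $\M$.
\end{prop}

\begin{proof}
If $\G$ exists, then $\eta_\G\leq\eta_\M$ and $B_\G\preceq B_\N$, so $1<\eta_\G B_\G''(\eta_\G)\leq\eta_\M B''_\N(\eta_\M)$. Conversely, suppose that the inequality holds. Choose $n_0\geq2$ so that the graphs with at most $n_0$ vertices already contribute more than $1$ to $\eta_\M B_\N''(\eta_\M)$. Let $\N_0$ consist of the members of $\N$ with at most $n_0$ vertices, and put $\G=\langle\M\cup\N_0\rangle$. Then $B_\G-B_\M$ is a polynomial, so $\eta_\G=\eta_\M$, and \eqref{eq:crit} applies.
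\end{proof}

If two graphs are glued along an edge, then every $3$-connected minor of the result is a minor of one of them. So a class with $3$-connected forbidden minors is closed under this operation. We use this in an argument similar to the pendant-copy arguments of \cite{MSW}.

\begin{lemma}\label{lem:strict}
Under the hypotheses of Theorem~\ref{thm:main}, if $\eta_\M<\infty$ then $\eta_\N<\eta_\M$.
\end{lemma}

\begin{proof}
Let $F\in\N\setminus\M$ be $2$-connected, with $q+2$ vertices. Since $K_2\in\M$, we have $q\geq1$. Like every $2$-connected graph with at least three vertices, $F$ has an edge $ab$ such that $F-\{a,b\}$ is connected.

Take a $2$-connected graph $G\in\M$ with $n\geq3$ vertices, and hence at least $n$ edges. Choose $j$ of its edges and glue a copy of $F$ onto each of them along $ab$. The result $G'$ is a $2$-connected member of $\N$ with $jq$ new vertices, each of degree at most $q+1$.

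Call a connected set $X$ of $q$ vertices of $G'$ a \emph{patch} if $X\cup N(X)$ induces a copy of $F$. The vertices of a patch have degree at most $q+1$. Since $F\notin\M$, every patch contains or is adjacent to a new vertex. So $G'$ has at most $cj$ patches, where $c$ depends only on $q$. The construction can be undone once we know which patches are new. Therefore, for each $j$, a given labelled graph arises in at most $2^{cj}$ ways.

Give each construction the weight $2^{-(c+1)j}$, so that each graph receives total weight at most $2$. With $\delta=2^{-c-1}/q!$ and $b_n=n!\,[z^n]B_\M(z)$, we obtain
$$2B_\N(x)\geq\sum_{n\geq3}\frac{b_nx^n}{n!}\sum_{j}\binom nj(\delta x^q)^j=\sum_{n\geq3}\frac{b_n}{n!}\big(x+\delta x^{q+1}\big)^n .$$
The right side diverges for some $x<\eta_\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:planar}]
Either $\eta_\M=\infty$ or Lemma~\ref{lem:strict} applies. In both cases $\eta_\M B_\N''(\eta_\M)=\infty$, and Proposition~\ref{prop:inter} gives the theorem. A non-planar graph $H$ has $K_5$ or $K_{3,3}$ as a minor. Each of $\Ex(K_5)$ and $\Ex(K_{3,3})$ contains the other Kuratowski graph, so the theorem applies with $\M$ the class of planar graphs.
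\end{proof}

The word ``$3$-connected'' in Theorem~\ref{thm:main} cannot be replaced by ``$2$-connected''. For the class $\Pl$ of planar graphs we have $\beta:=\eta_\Pl\approx0.0382$ and $\beta B_\Pl''(\beta)<0.05$ (see \cite{GN} and \cite[Remark 10]{KSW}). Passing to $\N=\langle\Pl\cup\{K_5\}\rangle$ adds only $\beta^4/6$ to this quantity. By Proposition~\ref{prop:inter}, no subcritical class lies between $\Pl$ and $\N$.

\section{Graphs with three marked vertices}\label{sec:three}

In this section and the next, $\G$ is a minor-closed class whose forbidden minors are all $3$-connected, one of them being singly crossing. It contains all cycles, so $0<\eta\leq1$.

Let $W$ be a set of vertices of a graph $K$. Its \emph{torso} is obtained from $K[W]$ by making $N(X)$ a clique for every component $X$ of $K-W$. If $K$ is $3$-connected and $|W|\geq4$, then the torso is $3$-connected. A component $X$ is \emph{opposed} if $K-N(X)$ has a second component with neighbourhood $N(X)$.

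If a triple $S$ is the neighbourhood of some component of $K-W$, then the \emph{flap} at $S$ consists of the \emph{terminals} $S$, all components with neighbourhood $S$, and all edges meeting these components. A flap is \emph{irreducible} if any two terminals are joined in it by two internally disjoint paths that avoid the third. In that case no single vertex separates a terminal $a$ from the other two. So $a$ sends paths to the other two terminals that share only $a$.

The proof of the next lemma imitates the theory of minimal triangulations \cite{BT}.

\begin{lemma}\label{lem:centre}
There is an integer $w\geq5$ with the following property. For every $3$-connected $K\in\G$ and all cliques $A_1,A_2,A_3$ of $K$, there is a set $W$ of at least three vertices such that:
\begin{enumerate}
\item[(i)] every component $X$ of $K-W$ is opposed, and meets $A_i$ for at most one $i$;
\item[(ii)] if $|W|>w$, then the torso of $W$ is planar, every such $N(X)$ is the vertex set of a triangular face of it, and all flaps are irreducible.
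\end{enumerate}
\end{lemma}

\begin{proof}
Robertson and Seymour \cite{RS93} proved that the graphs excluding a fixed singly crossing minor are obtained by clique-sums from planar graphs and graphs of bounded tree-width. Choose $w\geq5$ larger than this bound. Let $\Z$ be the class of graphs in which every induced subgraph without a clique separator is planar or has at most $w$ vertices. It is closed under taking induced subgraphs and under gluing along cliques. Completing the summands of bounded tree-width to chordal graphs shows that $K$ is a spanning subgraph of some $K^+\in\Z$. Choose $K^+$ edge-minimal.

Let $S$ be a clique of $K^+$. The union of $K^+[S]$ and the graphs $K^+[X\cup N_K(X)]$, over all components $X$ of $K-S$, contains $K$ and lies in $\Z$. So it equals $K^+$. Hence
\begin{equation}\label{eq:same}
K-S\text{ and }K^+-S\text{ have the same components, with the same neighbourhoods.}
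\end{equation}

Splitting repeatedly along clique separators gives a tree-decomposition of $K^+$ whose adhesion sets are cliques and whose bags have no clique separator. We may assume that no bag contains another. Choose nodes whose bags contain $A_1,A_2,A_3$, and let $W$ be the bag at their median. A component $X$ of $K^+-W$ meets $A_i$ for at most one $i$, and its neighbourhood $S$ is a clique properly contained in $W$. As $K^+[W]$ has no clique separator, $W\setminus S$ is connected and contains a neighbour of each vertex of $S$. So $X$ is opposed in $K^+$. By \eqref{eq:same}, statement (i) holds in $K$. Moreover $|S|\geq3$, so $|W|\geq3$.

Suppose that $|W|>w$. Then $K^+[W]$ is planar, contains the torso, and has no separating triangle. So it contains no $K_4$, and each of its triangles bounds a face. This gives (ii), apart from irreducibility.

If the flap at $\{a,b,c\}$ is not irreducible, then by Menger's theorem we may assume that $c$ and a non-terminal vertex $v$ separate $a$ from $b$ in it. Add $v$ to $W$. Every new component has neighbourhood $\{a,c,v\}$ or $\{b,c,v\}$, and is opposed because $K$ is $3$-connected. Drawing $v$ in the face $abc$ shows that the other properties are preserved. Repeat until all flaps are irreducible.
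\end{proof}

Now let $G\in\G$ be $2$-connected, with an ordered triple of distinct marked vertices. Take Tutte's decomposition of $G$ \cite{Tutte}, cut its cycles further into triangles, and let $U$ be the median bag of the marked vertices. Every component of $G-U$ has exactly two neighbours and contains at most one marked vertex. The torso $K$ of $U$ is a minor of $G$, and is a triangle or $3$-connected.

If $K$ is a triangle, put $W=U$. Otherwise obtain $W$ from Lemma~\ref{lem:centre}, where $A_i$ is the $i$th marked vertex if it lies in $U$, and the neighbourhood of its component of $G-U$ if not. We call $W$ the \emph{centre}, and call it \emph{large} if $|W|>w$. A component of $G-W$ is either a component of $G-U$, or a component of $K-W$ together with the components of $G-U$ adjacent to it. In both cases it is opposed in $G$ and contains at most one marked vertex.

For $s\geq2$, an \emph{$s$-piece} consists of a non-empty connected labelled graph and $s$ numbered, unlabelled, pairwise non-adjacent terminals attached to it. We require that adding a new vertex adjacent to all terminals gives a $2$-connected member of $\G$, the \emph{closure} of the piece. An opposed component in $G$, together with its neighbours, forms a piece: contract the second component to obtain the closure. This closure has at most $|G|$ vertices.

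Let $P_s(z)$ be the exponential generating function of $s$-pieces. A \emph{network} is a set of $2$-pieces with common terminals, with or without an edge between the terminals, and not entirely empty. Networks are counted by
$$D(z)=2e^{P_2(z)}-1 .$$
Replacing edges of a member of $\G$ by networks gives a member of $\G$, and $G$ arises from $K$ in this way.

Let $B_N$ count the $2$-connected members of $\G$ with at most $N$ vertices, and let $P_{s,N}$ count the pieces whose closures have at most $N$ vertices. A piece is determined by its closure, the new vertex, and an ordering of the neighbours of that vertex. Hence
\begin{equation}\label{eq:piece}
z^sP_{s,N}(z)\preceq s!\,B_N'(z).
\end{equation}

Suppose that $B''(\eta)<\infty$, and let $0<\varepsilon\leq\eta$. Call a pair $(z,N)$ \emph{$\varepsilon$-tame} if
$$\eta\leq z\leq\eta+\varepsilon\quad\text{and}\quad B_N''(z)\leq B''(\eta)+1 .$$
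By \eqref{eq:piece}, on tame pairs and for $s\leq w$ we have
\begin{equation}\label{eq:tame}
P_{s,N}(z)=O(1),\qquad P_{s,N}'(z)=O(1),\qquad P_{s,N}(z)\leq P_s(\eta)+O(\varepsilon).
\end{equation}
Here and below, implied constants may depend on $\G$ but not on $z$, $N$ or $\varepsilon$. Let $L_N(z)$ count the triply marked $2$-connected members of $\G$ that have at most $N$ vertices and a large centre.

\begin{lemma}\label{lem:boot}
If $B''(\eta)<\infty$, then for every $\varepsilon$ the values $L_N(z)$ are unbounded on the $\varepsilon$-tame pairs.
\end{lemma}

\begin{proof}
A set of $s$-pieces, $j$ of which carry one specified mark each, has generating function $(zP_s')^je^{P_s}$. So the marked graphs whose centre is not large contribute at most
$$\sum_{m\leq w}2^{\binom m2}\frac{z^m}{m!}\exp\Big(\sum_SP_{|S|,N}(z)\Big)\Big(m+\sum_SzP'_{|S|,N}(z)\Big)^3$$
to $z^3B_N'''(z)$, where $S$ ranges over the subsets of $\{1,\dots,m\}$ with at least two elements. By \eqref{eq:tame} this is bounded.

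If $L_N(z)$ were bounded too, there would be a constant $M$ with $B_N'''(z)\leq M$ on all $\varepsilon$-tame pairs. Put $\delta=\min(\varepsilon,1/(2M))$. As $z$ increases from $\eta$ to $\eta+\delta$, we have $B_N''(z)\leq B''(\eta)+\frac12$ for as long as $(z,N)$ is tame. By continuity it stays tame throughout. Letting $N\to\infty$ gives $B''(\eta+\delta)<\infty$, contrary to the definition of $\eta$.
\end{proof}

The same marking rule shows that, if pieces are attached at $O(m)$ places of an $m$-vertex graph, then inserting the three marks costs a factor $O(m^3)$ on tame pairs.

\section{A single forbidden minor}

We keep the notation of Section~\ref{sec:three}, and put $y=D(\eta)\geq1$.

The graph $K_{3,4}$ is singly crossing. To see this, draw an $8$-cycle, add two crossing chords that join opposite even vertices, join a vertex outside to the four odd vertices, and contract the chords.

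We need two known results for case (a). Let $T_0(x,y)$ count $3$-connected planar graphs, with $x$ marking vertices and $y$ marking edges. For each $y>0$ there is $r(y)\in(0,\infty)$ such that
\begin{equation}\label{eq:T0}
[x^n]T_0(x,y)=\Theta\big(n^{-7/2}r(y)^{-n}\big).
\end{equation}
Indeed, the number of rooted $3$-connected planar maps with $i+1$ vertices and $j+1$ faces is uniformly asymptotic to $\frac1{3^5ij}\binom{2i}{j+3}\binom{2j}{i+3}$ \cite{BW}. Multiplying by $y^{i+j}/(4(i+j))$ and summing over $j$ by Laplace's method gives \eqref{eq:T0}; see also \cite{BGW}.

The second result is the tripod theorem \cite{RS90}, in the following form. Suppose that a flap in a $3$-connected graph cannot be drawn in a disc with its terminals on the boundary. Then it has a $K_{3,2}$ minor in which the three branch sets on one side contain one terminal each.

\begin{proof}[Proof of Theorem~\ref{thm:single}(a)]
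Suppose that $B''(\eta)<\infty$, so that $y$ is finite. We first show that $\eta<r(y)$.

Let $J$ be a $3$-connected planar graph with $n\geq8$ vertices. Counting corners shows that at least $n$ triples of its vertices lie on a common face. Choose such a triple $S$, and form a $3$-connected graph $J^*$ by adding two vertices $v,v'$ with neighbourhood $S$. The graph $J^*-v'$ is planar, and remains so when $S$ is made a triangle. Hence in any $K_{3,4}$ minor of $J^*$, the vertex $v'$ forms a branch set by itself. Having degree three, it lies on the side of size four. But then $J^*-v'$ has a $K_{3,3}$ minor, which is impossible. So $J^*\in\G$.

Moreover, $v$ and $v'$ are the only two vertices of degree three in $J^*$ with the same neighbourhood. Another such pair would give a $K_{3,3}$ minor in $J^*-v$ or $J^*-v'$. Thus $J^*$ determines $J$ and $S$.

Mark an ordered pair of non-adjacent vertices of $J$, which can be done in at least $n^2/8$ ways, and replace every edge of $J^*$ by a network. In the resulting graph, $V(J^*)$ consists of the two marked vertices and the vertices joined to each of them by three internally disjoint paths. So the whole construction can be recovered, and
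$$\eta^2B''(\eta)\geq\frac{\eta^2}{16}\sum_{n\geq8}n^3\eta^n[x^n]T_0(x,y).$$
By \eqref{eq:T0}, this forces $\eta<r(y)$. Planar graphs have fewer than $3n$ edges, so $T_0$ converges at $(\eta+\delta,y+\delta)$ for some $\delta>0$.

Now consider a marked graph $G$ with a large centre $W$. Call a flap of $K$ \emph{bad} if it cannot be drawn in a disc with its terminals on the boundary. Suppose that the flaps at two different triples $S,S'$ are bad. Menger's theorem gives three disjoint $S$--$S'$ paths, possibly trivial, and these avoid the non-terminal vertices of both flaps. They join the two $K_{3,2}$ minors into a $K_{3,4}$ minor. So at most one flap is bad.

Replace the bad flap, if any, by a triangle on its terminals. The resulting graph $K'$ is a torso, and hence $3$-connected. It is planar, because the other flaps can be drawn in their faces of the torso of $W$. The graph $G$ is obtained from $K'$ by attaching a set of $3$-pieces to at most one triangle, possibly deleting edges of this triangle, and replacing the remaining edges by networks. No piece contains two marks. So on tame pairs, by \eqref{eq:tame},
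$$L_N(z)=O\Big(\sum_m m^6z^m[x^m]T_0\big(x,y+O(\varepsilon)\big)\Big).$$
This is bounded if $\varepsilon$ is small, contradicting Lemma~\ref{lem:boot}.
\end{proof}

In case (b) there may be many non-planar flaps. We will bound their weight four at a time by comparison with the quantity
$$\Sigma=\eta^{-2}\sum_J e(J)^{3/2}\,y^{e(J)}\frac{\eta^{|J|}}{|J|!},$$
where the sum is over all labelled $3$-connected graphs $J\in\G$.

\begin{lemma}\label{lem:small}
We have $y<4$. For every $\delta>0$ there is an integer $h$, independent of $\G$, such that $K_h\in\G$ implies $\eta<\delta$ and $\Sigma<\delta$.
\end{lemma}

\begin{proof}
Let $T(x,y)$ count the $3$-connected members of $\G$. The network equation of Trakhtenbrot and Walsh (see \cite[Section 2]{GNR}) states that
\begin{equation}\label{eq:net}
\log\frac{1+D}2=\frac{zD^2}{1+zD}+\frac2{z^2}T_y(z,D).
\end{equation}
For fixed $D$, the right side increases with $z$. Differentiate at $z<\eta$, divide by $D'(z)>0$ and let $z\to\eta$. This gives
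$$1-\frac1{(1+\eta y)^2}+\frac2{\eta^2}T_{yy}(\eta,y)\leq\frac1{1+y}.$$
Dropping the term with $T_{yy}$ yields $\eta y^2\leq\frac12$. Every $3$-connected graph has at least six edges, so $2\eta^{-2}T_y\leq2\eta^{-2}yT_{yy}/5<\frac15$. By \eqref{eq:net}, $y\leq2e^{0.7}-1<4$. It follows that
\begin{equation}\label{eq:second}
\eta^{-2}\sum_Je(J)(e(J)-1)\,y^{e(J)}\frac{\eta^{|J|}}{|J|!}\leq\frac{y^2}{2(1+y)}<2 .
\end{equation}

If $K_h\in\G$, the supergraphs of a fixed $h$-vertex wheel give $2^{\binom h2-2h}\eta^{h-2}/h!<2$. So $\eta\to0$ as $h\to\infty$, uniformly in $\G$. By \eqref{eq:second}, the graphs with more than $e_0$ edges contribute at most $4/\sqrt{e_0}$ to $\Sigma$. The others contribute at most $c(e_0)\eta^2$, where $c(e_0)$ depends only on $e_0$. Choose first $e_0$ and then $h$ large.
\end{proof}

A set $I$ of triangular faces of a plane graph is \emph{tetrahedral} if there are four disjoint connected vertex sets such that each face in $I$ meets three of them, and different faces meet different triples of sets. Subsets of tetrahedral sets are tetrahedral.

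\begin{lemma}\label{lem:cover}
Let $R$ be a $3$-connected plane graph with $m\geq6$ vertices, and let $\F$ be a set of $f\geq1$ triangular faces. There is a list of $2f(m-3)$ tetrahedral subsets of $\F$ in which every member of $\F$ occurs exactly $2m+3f-12$ times.
\end{lemma}

\begin{proof}
Choose $F_0\in\F$ as the outer face, with vertices $a_1,a_2,a_3$ in clockwise order. Attach to $a_i$ an outgoing half-edge of colour $i$ in the outer face. By Felsner \cite{Felsner}, $R$ has a Schnyder wood. That is, every edge is directed in one or both ways, the outer edges in both, and the directions are coloured modulo $3$ so that:
\begin{itemize}
\item every vertex has exactly one outgoing edge of each colour $1,2,3$, in clockwise order;
\item the incoming edges of colour $i$ lie in the closed clockwise sector from the outgoing edge of colour $i+1$ to that of colour $i-1$;
\item following colour $i$ from a vertex $v$ gives a path $Q_i(v)$ to $a_i$, and these three paths share only $v$.
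\end{itemize}

Let $v$ be an inner vertex. Let $F_i$ be the face, and $vq_i$ the edge, that follow the outgoing edge of colour $i$ clockwise around $v$. We claim that the four connected sets $\{v\}$ and
$$Y_{i+1}=V\big(Q_{i+1}(v)-v\big)\cup V\big(Q_{i+1}(q_i)\big),\qquad i=1,2,3,$$
are disjoint. If $vq_1$ is the outgoing edge of colour $2$, then $Q_2(q_1)\subseteq Q_2(v)-v$. Otherwise it is directed from $q_1$ to $v$ in colour $3$, and runs through the open region $\Delta$ bounded by $Q_1(v)$, $Q_2(v)$ and $a_1a_2$. At a vertex of $Q_1(v)$, the edges in $\Delta$ lie strictly between the outgoing edges of colours $1$ and $3$, in clockwise order. So none of them is outgoing of colour $3$ or incoming of colour $2$. Hence $q_1\notin Q_1(v)$, and $Q_2(q_1)$ stays in $\Delta$ until it merges with $Q_2(v)-v$. The same holds in the other two regions, which proves the claim.

The face $F_0$ meets $Y_1,Y_2,Y_3$, and $F_i$ meets $\{v\},Y_i,Y_{i+1}$. So $\F\cap\{F_0,F_1,F_2,F_3\}$ is tetrahedral. Going anticlockwise gives a second tetrahedral set at $v$. In total we have $2(m-3)$ sets containing $F_0$.

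Let $F\in\F$ be another face. Each edge of $F$ that is not on $F_0$ is outgoing at an inner vertex, and so puts $F$ into one of these sets. Different edges give different entries of the list. Thus $F$ occurs at least three times, or at least twice if it shares an edge with $F_0$. Letting $F_0$ range over $\F$, each face occurs at least $2(m-3)+3(f-1)-3$ times. Delete surplus occurrences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}(b)]
Suppose that $B''(\eta)<\infty$, and put $\sigma=24\Sigma+36\Sigma^2+\eta^2$. By Lemma~\ref{lem:small}, we may choose $h_0$ so that $\sqrt\sigma<1/30000$.

Consider a marked graph $G$ with a large centre $W$. Let $R$ be the torso of $W$ in $K$, and let $m=|W|$. Each flap of $K$, with its edges replaced by their networks, becomes a set of $3$-pieces, which we call a \emph{filled flap}. Let $\F$ be the set of faces of $R$ that carry a filled flap without marks. We first bound the total weight of the possible flaps on a tetrahedral set $I\subseteq\F$, where non-terminal vertices have exponential weight $\eta$ and edges have weight $y$.

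\emph{One flap.} Delete from $K$ the non-terminal vertices of the flap at $S$. At least two vertices outside $S$ remain, and all such vertices have degree at least three. So the remaining graph contains a cycle, since a forest would have four leaves, all in $S$. Three disjoint paths from $S$ to this cycle show that the flap, with a triangle added on $S$, is a minor of $K$. This graph $J$ is $3$-connected and has at most $e(J)^{3/2}$ triangles. Hence the possible flaps have total weight at most $6\Sigma\eta^{-1}$, and pairs of flaps have total weight at most $36\Sigma^2\eta^{-2}$.

\emph{Three or four flaps.} Take four connected sets of $R$ that witness that $I$ is tetrahedral. An edge of $R$ inside one of these sets is an edge of $K$, or joins two terminals of a flap on a face outside $I$. No flap is needed by two of the sets. We can therefore contract the sets in $K$, and obtain a minor $J$ consisting of a $4$-set $Z$ and the flaps of $I$, placed on different triples of $Z$.

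Any two vertices $a,b\in Z$ are joined in $J$ by four internally disjoint paths. If two flaps contain both vertices, this follows from irreducibility. Otherwise the flaps lie on triples $pab$, $pac$ and $pbc$. The first flap gives two paths avoiding $p$, and the other two together give one path through $p$ and one through $c$. Every other vertex sends three paths to the terminals of its flap that share only that vertex, so $J$ is $3$-connected.

We claim that $J$ has at most $|J|$ sets $Z$ of this kind, that is, $4$-sets whose vertices are pairwise joined by four internally disjoint paths and such that every component of $J-Z$ has three neighbours. Fix one such set $Z_0$. For any other $Z$, there is a unique component $X$ of $J-Z$ that meets $Z_0$, and $Z_0\subseteq X\cup N(X)$. Assign to $Z$ the vertex $v\in Z\setminus N(X)$, which is not in $Z_0$. Suppose that $Z'$, with component $X'$, is assigned the same vertex. Since $N(X)$ cannot separate two vertices of $Z'$, the set $Z'$ misses $X$, so $X\subseteq X'$. By symmetry $X=X'$, and so $Z=Z'$. This proves the claim.

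The flaps are determined by $J$ and the ordered set $Z$. So the possible tuples have total weight at most $24\Sigma\eta^{-2}$.

\emph{All flaps.} There are only finitely many ways to place the terminals on $Z$, so the bounds above concern finitely many families of tuples. Pass to filled flaps, and keep only those made of pieces counted by $P_{3,N}$. The generating function of each family is then $\preceq\exp(4P_{3,N})$, and so has bounded derivative on tame pairs. Hence, if $\varepsilon$ is small, on every $\varepsilon$-tame pair each family has weight at most $\sigma\eta^{-2}$. Note that $\sigma\eta^{-2}\geq1$.

Fix $R$ and $\F$, and put $f=|\F|\leq2m$. Let $\Omega$ be the set of tuples of filled flaps on $\F$ that occur in graphs with at most $N$ vertices, and let $\mu$ be the product weight at $z$. The uniform cover inequality \cite{Finner} states that if every coordinate lies in exactly $k$ of the sets $I_1,\dots,I_t$, then $\mu(\Omega)^k\leq\prod_j\mu(\pi_{I_j}\Omega)$, where $\pi_I$ denotes projection. For $f\geq1$, Lemma~\ref{lem:cover} supplies such sets with
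$$\frac tk=\frac{2f(m-3)}{2m+3f-12}\leq\frac m2 .$$
Therefore $\mu(\Omega)\leq(\sqrt\sigma/\eta)^m$, and this also holds for $f=0$.

There are $O(28^mm!)$ choices for $R$ \cite{GN}, and at most $4^m$ for $\F$. Each edge of $R$ carries a network or nothing, which contributes $2e^{P_{2,N}(z)}\leq5$ when $\varepsilon$ is small. The marks, together with the at most three filled flaps that contain them, contribute $O(m^3)$. Since $z\leq2\eta$,
$$L_N(z)=O\Big(\sum_mm^3\big(28\cdot4\cdot5^3\cdot2\sqrt\sigma\big)^m\Big)=O(1)$$
on tame pairs. This contradicts Lemma~\ref{lem:boot}.
\end{proof}

\section{Extension to classes that are not subcritical}\label{sec:non}

Replacing the forests in the construction of \cite{GW} by planar graphs has the opposite effect on subcriticality.

\begin{theorem}\label{thm:non}
Every proper minor-closed class $\M$ is contained in a proper addable minor-closed class that is not subcritical.
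\end{theorem}

\begin{proof}
Let $\mathcal A_k$ be the class of graphs that become planar after the deletion of at most $k$ vertices. We show that $\G=\langle\M\cup\mathcal A_k\rangle$ is not subcritical for large $k$. In this proof, implied constants do not depend on $k$. Let $Y(t)$ count rooted connected planar graphs, and let $\rho$ be its radius of convergence. By \cite{GN}, $Y(\rho)=\beta$ and $Y'(\rho)<\infty$. The inverse of $Y$ is $\varphi(z)=z\exp(-B_\Pl'(z))$, and $0<\varphi'\leq1$ on $[0,\beta)$.

An \emph{$r$-decorated graph} is a rooted connected planar graph with a subset of $\{1,\dots,r\}$ assigned to each vertex, subject to one condition. After any vertex is deleted, every component not containing the root must have a vertex with a non-empty set. Decomposing at the root gives, for their generating function,
$$R_r(z)=2^rz\exp\big(B_\Pl'(R_r(z))-B_\Pl'(z)\big),\qquad\text{so}\qquad R_r(z)=Y(2^r\varphi(z)).$$
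Put $z_k=Y(2^{-k}\rho)\leq2^{-k}\beta$. By Pringsheim's theorem, $R_k$ has radius of convergence $z_k$. For $r\leq k$ we have $R_r(z_k)\leq\beta$ and $R_r'(z_k)=O(2^r)$.

Take a $k$-decorated graph whose root has the full set, and join it to a clique on $k\geq2$ new vertices as the sets prescribe. The result is a $2$-connected member of $\mathcal A_k$, and each $n$-vertex graph arises at most $n^{k+1}$ times. Hence $\eta_\G\leq z_k$.

Conversely, delete $r$ vertices from a $2$-connected graph so that the rest is planar. Every component of the rest is $r$-decorated by its adjacencies to the deleted vertices, wherever it is rooted. Define $V_r$ by $zV_r'=R_r$ and $V_r(0)=0$. Then
$$B_\G\preceq B_\M+B_\Pl+\sum_{r=1}^k\frac{2^{\binom r2}}{r!}z^re^{V_r(z)} .$$
At $z=z_k$ we have $V_r\leq\beta$, while $zV_r'$ and $z^2V_r''$ are $O(2^rz)$. Also $2^{\binom r2}\leq z^{-(r-1)/2}$. So the $r$th summand contributes $O(z)$ to $zB_\G''(z)$ if $r=1$, and $O(r^2z^{(r-1)/2}/r!)$ if $r\geq2$. The terms $B_\M$ and $B_\Pl$ contribute $O(z)$. Thus $\eta_\G B_\G''(\eta_\G)=O(\sqrt{z_k})$, which is less than $1$ for large $k$.
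\end{proof}

Applying Theorems~\ref{thm:main} and~\ref{thm:non} in turn gives an infinite increasing chain of addable minor-closed classes that are alternately subcritical and not subcritical. Along such a chain, membership of any fixed graph is eventually constant. So no test of whether the class contains the graphs on a fixed finite list can decide subcriticality. This supports the doubt expressed in \cite{GW} about a characterisation by forbidden minors.

\end{document}
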